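\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\half}{\tfrac12}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Open string wrapping corrections in AdS/dCFT}

\vspace{8mm}
{\large Abstract}
\end{center}
\noindent
We compute the leading finite-length correction to the Bethe ansatz for open strings ending on the $AdS_4\times S^2$ $D5$-brane in $AdS_5\times S^5$. It comes from the exchange of a single mirror bound state between the two ends of the string, and a symmetry of the brane allows only bound states with an even number of constituents. For every regular Bethe state in the $\su(2)$ and $\Sl(2)$ sectors we reduce the correction to one residue. We then obtain the complete two-loop dimensions of the twist-one operators of the dual defect theory, for all spins. The lightest unprotected operator has $\Delta=1+8g^2-(64-16\zeta(2))g^4+O(g^6)$, where $g^2=\lambda/16\pi^2$. The derivation assumes integrability and the standard analytic form of the boundary dressing factor, but does not require a particular solution of the crossing equation. The result has the expected large-spin limit and obeys a shadow-symmetry constraint that the asymptotic Bethe ansatz violates. Applied to the half-BPS Wilson line, the same method reproduces a known three-loop dimension.

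\section{Introduction}

Since the work of Berenstein, Maldacena and Nastase \cite{BMN} and of Minahan and Zarembo \cite{MZ}, the planar spectrum of ${\cal N}=4$ super Yang-Mills theory has been studied by treating operators as spin chains. Long single-trace operators are described by an asymptotic Bethe ansatz \cite{BS}, whose dressing phase \cite{BES} resolves the early three-loop disagreement with string theory. Short operators also receive wrapping corrections, which are due to virtual particles circling the worldsheet \cite{AJK}. These were computed at four loops for the Konishi operator \cite{BJ} and then for all twist-two operators \cite{BJL}. In this paper we take the corresponding step for open strings in the $D3$-$D5$ system, whose dual is a conformal theory with fundamental matter on a three-dimensional defect \cite{KR,DFO}.

DeWolfe and Mann showed that scalar operators on the defect form an integrable open chain at one loop \cite{DM}. McLoughlin and Swanson proposed long-range Bethe equations for the $\su(2)$ and $\Sl(2)$ sectors and compared them with string energies near the pp-wave limit \cite{MS} (see also \cite{OY}). They pointed out that no interaction can wind around an open chain. They also noted that interactions reaching from one end to the other are missed by an asymptotic ansatz, and left their effect undetermined.

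The asymptotic description has since been developed considerably. The all-loop reflection matrix was found in \cite{CY} and shown to be integrable by Correa, Regelskis and Young \cite{CRY}. The same matrix governs insertions on the half-BPS Wilson line, where Correa, Maldacena and Sever \cite{CMS} and Drukker \cite{Dr} derived the crossing equation and the ground-state thermodynamic Bethe ansatz. Correa and Schaposnik Massolo studied the scalar factor of the $D5$-brane and tested solutions of crossing against ground-state energies at strong coupling \cite{CS}. The one-loop chain was extended to branes with flux in \cite{IV}. Finite-size corrections to excited states are known for strings on giant gravitons \cite{BP}, and the Wilson line spectrum is accessible from a quantum spectral curve \cite{GGJ,AW,HJS}. The exact results of \cite{KW,GB} for the $D3$-$D5$ system concern one-point functions of bulk operators. To our knowledge, finite-length corrections to the excited states on this defect have not been computed, and its shortest unprotected operators are known only to one loop.

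We find that the asymptotic ansatz first fails at order $g^{2\ell+2}$. Here $\ell$ is the number of adjoint fields in the $\su(2)$ sector and the $R$-charge in the $\Sl(2)$ sector. The correction is
\begin{equation}
\delta\gamma=\half\,g^{2\ell+2}\,\Res_{b=0}\ \pi\cot(\pi b)\,\cR(b)\ ,
\label{main1}
\end{equation}
where $\cR$ is a rational function built from the one-loop Bethe roots, given in eqns.~(\ref{Rsu2}) and (\ref{Rsl2}). For the twist-one operators $\bar qD^Sq$ this is a two-loop effect. Their dimension is $S+1+\gamma$, with
\begin{equation}
\gamma=8g^2H_1+g^4\Biggl[16\zeta(2)H_1-64H_3
-128\!\!\sum_{\substack{0<m<k<m'<2S\\ m,\,m'\ {\rm odd}}}\frac{(-1)^k}{m\,k\,m'}\Biggr]+O(g^6)\ ,
\label{main2}
\end{equation}
where $H_n=1+3^{-n}+\cdots+(2S-1)^{-n}$.

These results are derived within the integrability framework, and not from two-loop Feynman diagrams. We assume factorized scattering, the boundary L\"uscher formula \cite{BPT,BP,CMS}, and the analytic form (\ref{sigmaB}) of the boundary dressing factor.

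In section~\ref{secBE} we collect the asymptotic Bethe equations. In section~\ref{secW} we determine which particles the brane can emit, derive eqn.~(\ref{main1}) in both sectors and test the method on the Wilson line. In section~\ref{secT} we derive eqn.~(\ref{main2}) and check it at large and at negative spin. The final section contains a summary and discussion.

\section{Asymptotic Bethe equations}
\label{secBE}

The defect breaks the $R$-symmetry to $SU(2)_H\times SU(2)_V$. The two factors rotate the scalars $X^{1,2,3}$ and $X^{4,5,6}$, and the defect scalars $q$ form a doublet of $SU(2)_H$. As in \cite{MS}, we set $Z=X^1+iX^2$ and $W=X^4+iX^5$, and let $D$ be a null derivative along the defect. The two sectors are spanned by the orderings of
\begin{equation}
\su(2):\quad \bar q_1W^NZ^{J-1}q_2\ ,\qquad\qquad \Sl(2):\quad \bar q_1D^NZ^{J-1}q_2\ ,
\end{equation}
where the derivatives may also act on the quarks. These operators have $R$-charge $J$ and dimension $J+N+\gamma$, with $\gamma=g^2\gamma_1+g^4\gamma_2+\cdots$. In the $\su(2)$ sector the number of adjoint fields is $L=J-1+N$.

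A magnon of rapidity $u$ has $x^\pm+1/x^\pm=(u\pm i/2)/g$ and $e^{ip}=x^+/x^-$. The asymptotic anomalous dimension is
\begin{equation}
\gamma^{\rm as}=\sum_{k=1}^N2ig\left(\frac1{x_k^+}-\frac1{x_k^-}\right)
=\sum_{k=1}^N\left(\sqrt{1+16g^2\sin^2\frac{p_k}2}-1\right).
\label{energy}
\end{equation}
The bulk scattering factors are \cite{BS}
\begin{equation}
\cS_{\su(2)}=\frac{u_k-u_j+i}{u_k-u_j-i}\,\sigma^2\ ,\qquad
\cS_{\Sl(2)}=\frac{u_k-u_j-i}{u_k-u_j+i}
\left(\frac{1-1/x_k^+x_j^-}{1-1/x_k^-x_j^+}\right)^2\sigma^2\ ,
\end{equation}
where $\sigma=1+O(g^6)$ is the dressing factor of \cite{BES}.

The boundary preserves a diagonal subalgebra $\su(2|2)_D$ of $\su(2|2)^2$. Its reflection matrix is proportional to one copy of the $\su(2|2)$ scattering matrix at momenta $(p,-p)$ \cite{CRY}. With the scalar factor written as in \cite{CMS}, the Bethe equations are
\begin{equation}
e^{2ip_k\ell}R_0(p_k)^2=\prod_{j\neq k}\cS(p_k,p_j)\,\cS(p_k,-p_j)\ ,
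\label{BAE}
\end{equation}
\begin{equation}
R_0=\frac{r}{\sigma_B(p)\,\sigma(p,-p)}\ ,\qquad
r=\frac{1+1/(x^-)^2}{1+1/(x^+)^2}=e^{ip}\,\frac{u-i/2}{u+i/2}\ .
\end{equation}
The lengths are $\ell=L$ for $\su(2)$ and $\ell=J$ for $\Sl(2)$, as in \cite{DM,MS}. The equations of \cite{MS} have $R_0=1$. The factor $r$ enters $\gamma$ at two loops, and we will confirm its presence independently in section~\ref{secC}.

Crossing requires $\sigma_B(p)\sigma_B(\bar p)=(u-i/2)/(u+i/2)$, where the bar sends $x^\pm\to1/x^\pm$ \cite{CMS,CS}. We assume that $\sigma_B$ has the usual form for a factor with no zeros or poles in the physical region $|x^\pm|>1$:
\begin{equation}
\sigma_B=e^{\chi(x^+)-\chi(x^-)}\ ,\qquad
\chi(x)=\oint_{|z|=1}\frac{dz}{2\pi i}\,\frac{\log F\bigl(g(z+1/z)\bigr)}{x-z}\ .
\label{sigmaB}
\end{equation}
Here $F(u)$ is even and meromorphic, is normalized by $F(0)=1$, and has an expansion in $g^2$ with coefficients regular at $u=0$. Continuation through the unit circle gives
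\begin{equation}
\chi(x)+\chi(1/x)=\log F(u)+{\rm const}\ ,
\label{cont}
\end{equation}
with a constant of order $g^2$. The crossing equation therefore says that
\begin{equation}
f(u)\equiv uF(u)\quad\hbox{obeys}\quad f(u+i)=f(u)\ .
\label{periodic}
\end{equation}
The Wilson line has $f=\sinh(2\pi u)/2\pi$ \cite{CMS,Dr}. We will not need to know $f$ for the $D5$-brane. In the physical region $\chi=\half F''(0)g^4/u^2+\cdots$, so $\sigma_B$ does not affect $\gamma^{\rm as}$ below three loops. We will see that the leading wrapping correction is also independent of the choice.

It is convenient to encode the roots in
\begin{equation}
Q(y)\propto\prod_{k=1}^N(y^2+u_k^2)\ ,\qquad Q(\half)=1\ ,\qquad
\Lambda_n=\partial_y^n\log Q\,\big|_{y=1/2}\ .
\end{equation}
Expanding eqn.~(\ref{energy}) gives
\begin{equation}
\gamma^{\rm as}=2g^2\Lambda_1-g^4\Lambda_3+O(g^6)\ .
\label{energyQ}
\end{equation}
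At one loop, eqn.~(\ref{BAE}) states that at each zero of $Q$
\begin{align}
\su(2):&\qquad (y-\half)^{2L+1}Q(y+1)+(y+\half)^{2L+1}Q(y-1)=0\ ,\label{B1}\\
\Sl(2):&\qquad (y+\half)^{2J-1}Q(y+1)+(y-\half)^{2J-1}Q(y-1)=0\ .\label{B2}
\end{align}
One root may lie at $u=0$, where $p=\pi$, and then $Q$ has a double zero. Such roots are physical for this brane. For example, a single $W$ at site $n$ has the one-loop wave function $\sin p(n-\half)$, and the $L$ states have $p=\pi/L,\ldots,\pi$. We call a Bethe state \emph{regular} if the $u_k^2$ are finite and distinct and no $u_k$ lies in $i(\mathbb Z+\half)$. We consider regular states throughout.

\section{Wrapping corrections}
\label{secW}

Finite-length effects are described by the mirror theory, in which worldsheet space and time are exchanged. The ends of the string become boundary states that emit and absorb bound states of $a=1,2,\ldots$ mirror magnons. At weak coupling a bound state of rapidity $u$ has momentum $\tilde p=2u$ and energy given by $e^{-E_a}=g^2/(u^2+a^2/4)$.

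Let $Y_a$ be the amplitude for the exchange of a pair with momenta $\pm\tilde p$. If the boundary can also emit a single particle at rest, $Y_a$ has a double pole, and this pole dominates the energy shift \cite{BPT,CMS}:
\begin{equation}
\delta\gamma=-\sum_a\int_0^\infty\frac{d\tilde p}{2\pi}\log(1+Y_a)\simeq-\frac12\sum_aC_a\ ,
\qquad Y_a\simeq\frac{C_a^2}{\tilde p^2}\quad(\tilde p\to0)\ .
\label{Luscher}
\end{equation}
The sign of $C_a$ is that of the one-particle exchange amplitude and must be fixed separately. Virtual particles also shift the Bethe roots. Since $\partial\gamma/\partial u_k=O(g^2)$, this affects the energy one order later, as for closed chains \cite{BJ}.

\subsection{Exchange between the boundaries}

Consider first the vacuum, with one boundary rotated relative to the other by an angle $\phi$ in $AdS_5$ and an angle $\theta$ in $S^5$. The amplitude $Y_a$ is computed in \cite{CMS} in terms of $\sigma_B$. In mirror kinematics one of $x^\pm$ lies inside the unit circle, so by eqn.~(\ref{cont}) each boundary contributes a factor $1/F$. To leading order in $g$,
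\begin{equation}
Y_a=\frac{e^{-2JE_a}\,t_a^2}{F(u+ia/2)\,F(u-ia/2)}\ ,\qquad
t_a=2(\cos\phi-\cos\theta)\frac{\sin a\phi}{\sin\phi}\ .
\label{Yvac}
\end{equation}
Here $t_a$ is the supertrace of the rotation in the bound-state representation of one copy of $\su(2|2)$. It appears squared because each boundary joins left indices to right indices, so that the index lines of the pair form two closed loops.

In an excited state the pair scatters off every magnon on its way across \cite{BP}. We use the unfolding of \cite{CRY,CMS}, in which the right index of a magnon of momentum $p$ is treated as a left index of momentum $-p$. Each of the two loops then crosses $2N$ lines, with momenta $\pm p_k$. The loops also cross each other once at each boundary. The Yang-Baxter equation moves these two crossings together, after which they combine as they do in the vacuum. Each supertrace thus becomes an eigenvalue of the $\su(2|2)$ transfer matrix. By parity, the bulk scalar factors are those of a single mirror particle passing all $2N$ momenta. The numerator of eqn.~(\ref{Yvac}) is therefore replaced by the asymptotic $Y$-function of a closed chain with charge $2J$ and roots $\pm u_k$.

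These closed-chain functions are known \cite{BJL,GKV,ALT,AFS}, and we need them only at $u=0$. Define
\begin{equation}
b=\frac a2\ ,\qquad Q_\pm=Q(b\pm\half)\ ,\qquad v_j=j-b+\half\quad(j=0,\ldots,a-1)\ .
\end{equation}
For $\phi=0$ and at leading order they equal $e^{-2JE_a}t_a^2$, with
\begin{align}
\su(2):&\quad t_a=\left(\frac{g^2}{b^2}\right)^{N}
\left[(2b-1)\frac{Q_+}{Q_-}+(2b+1)\frac{Q_-}{Q_+}-4b\cos\theta\right],
\label{tsu2}\\
\Sl(2):&\quad t_a=\frac1{Q_+Q_-}\Bigl[g^2\gamma_1\,\tau(b)+2(1-\cos\theta)\sum_jQ(v_j)\Bigr],
\label{tsl2}
\end{align}
where
\begin{equation}
\tau(b)=\lim_{v\to0}\sum_{j=0}^{a-1}\frac{Q(v+v_j)}{(v+v_j)^2-1/4}\ .
\label{tau}
\end{equation}
We have kept $\theta$ in order to fix the square root. As all $u_k\to\infty$, both expressions reduce to the vacuum value of $t_a$, apart from a positive factor $e^{-E_a}$ for each $W$. The one-particle amplitude is then $e^{-JE_a}t_a$ times a product of boundary couplings that does not depend on the state. It remains to find these couplings.

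\paragraph{Odd $a$.}
Among the transverse worldsheet fields, one $AdS_5$ coordinate $z^4$ is Dirichlet and one $S^5$ coordinate $y^5$ is Neumann. Reflecting both reverses the five-form flux and the orientation of the $D5$-brane. The operation $(-1)^{F_L}$ reverses both again. The product $\Omega$ is therefore a symmetry of the brane when it carries no worldvolume flux, as here. It fixes the vacuum and exchanges the two copies of $\su(2|2)$.

A particle emitted singly must be in the unique $\su(2|2)_D$ singlet, which is the invariant pairing of the left and right bound-state representations. Being unique, this state is an eigenvector of $\Omega$. The pairing is nondegenerate, so the singlet has a nonzero component among the rank-$a$ symmetric traceless tensors of $SO(4)_{AdS}$. That component is $(z^4)^a$ minus traces, and so the eigenvalue is $(-1)^a$. The boundary state is $\Omega$-invariant, and we conclude that
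\begin{equation}
C_a=0\qquad(a\ {\rm odd})\ .
\end{equation}
In particular $f$ cannot vanish at $u=i/2$. The simplest function with the required properties is $\tanh(\pi u)/\pi$.

\paragraph{Even $a$.}
For integer $b$, eqn.~(\ref{periodic}) gives $F(u\pm ib)=f(u)/(u\pm ib)$. Since $f(u)=u+O(u^3)$, the denominator in eqn.~(\ref{Yvac}) behaves as $u^2/b^2$ for every admissible $f$. Hence
\begin{equation}
C_a=\eta_a\,a\left(\frac{g^2}{b^2}\right)^Jt_a\ ,\qquad \eta_a=\pm1\ .
\label{Ca}
\end{equation}
The signs can be read off from the gauge theory. For the $J=1$ vacuum, eqns.~(\ref{Luscher}) and (\ref{Ca}) give
\begin{equation}
\delta\gamma=4g^2(\cos\theta-\cos\phi)\sum_{a\ {\rm even}}\eta_a\frac{\sin a\phi}{a\sin\phi}\ .
\label{angles}
\end{equation}
On $\mathbb R\times S^3$ this state is a quark and an antiquark in $s$-waves on two equatorial spheres, whose poles are separated by $\phi$. The term in $\cos\theta$ comes from exchange of $X^3$ through the coupling $\bar q\,\sigma^A(\partial_nX^A)\,q$, where $\partial_n$ is the normal derivative \cite{DFO}. The $s$-wave has frequency $1/2$, so each particle couples with unit strength to the average of $\partial_nX^3$ over its sphere. The quark and antiquark belong to opposite components of the doublet, and their couplings have opposite signs.

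The static propagator between points at angular distance $\psi$ is
\[
\sum_{a\geq1}\frac{\sin a\psi}{2\pi^2a\sin\psi}\ .
\]
The average of the $a^{\rm th}$ harmonic over a sphere at polar angle $\alpha$ is its value at the pole times $\sin a\alpha/(a\sin\alpha)$. The derivative of this factor at the equator is $\cos(\pi a/2)$. Including the color factor $\lambda/2=8\pi^2g^2$, the exchange energy is
\begin{equation}
8\pi^2g^2\cos\theta\sum_{a\geq1}\cos^2\frac{\pi a}2\,\frac{\sin a\phi}{2\pi^2a\sin\phi}
=4g^2\cos\theta\sum_{a\ {\rm even}}\frac{\sin a\phi}{a\sin\phi}\ .
\end{equation}
(A contact term where the spheres meet would contain $\sin^2(\pi a/2)$ and cannot affect even $a$.) Comparison with eqn.~(\ref{angles}) gives $\eta_a=+1$ for all even $a$, and also confirms the magnitude of every coupling.

Setting $\theta=\phi=0$, we arrive at
\begin{equation}
\delta\gamma=-\sum_{b=1}^\infty b\left(\frac{g^2}{b^2}\right)^Jt_{2b}
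\equiv-g^{2\ell+2}\sum_{b=1}^\infty\cR(b)\ .
\label{sum}
\end{equation}
We now perform this sum in each sector.

\subsection{Dirichlet ($\su(2)$) sector}

Since $J+N=L+1$, eqn.~(\ref{tsu2}) gives
\begin{equation}
\cR_{\su(2)}(b)=\frac1{b^{2L+1}}\left[(2b-1)\frac{Q_+}{Q_-}+(2b+1)\frac{Q_-}{Q_+}-4b\right].
\label{Rsu2}
\end{equation}
The map $b\to-b$ exchanges $Q_+$ and $Q_-$, so $\cR$ is even. It decays at least as fast as $b^{-2}$, and therefore the residues of $\pi\cot(\pi b)\cR(b)$ add to zero. The nonzero integers contribute $2\sum_{b\geq1}\cR(b)$.

Each simple zero $y$ of $Q$ produces poles at $b=y\pm\half$. For a regular state these are not integers. They are also simple: if two zeros of $Q$ differed by one, eqn.~(\ref{B1}) would generate infinitely many zeros. The cotangent takes the same value at the two poles, and their combined residue is
\begin{equation}
-\frac{2\pi y\tan\pi y}{Q'(y)}
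\left[\frac{Q(y+1)}{(y+\half)^{2L+1}}+\frac{Q(y-1)}{(y-\half)^{2L+1}}\right].
\end{equation}
This vanishes by the Bethe equation (\ref{B1}). A double zero at $y=0$ gives $\cR$ only simple poles at $b=\pm\half$, and these are cancelled by zeros of the cotangent. Only the pole at the origin remains, which establishes eqn.~(\ref{main1}).

If $c_k$ is the coefficient of $b^{-2k}$ in the Laurent series of $\cR$ at the origin, the result can be written as
\begin{equation}
\delta\gamma=-g^{2\ell+2}\sum_{k=0}^\ell c_k\,\zeta(2k)\ ,\qquad \zeta(0)=-\half\ .
\label{zetas}
\end{equation}
The $c_k$ are algebraic numbers, so the correction is a polynomial in $\pi^2$. From $Q_+/Q_-=1+\gamma_1b+\cdots$ we get $c_\ell=-2\gamma_1$. The term of highest weight is thus $2\gamma_1\zeta(2\ell)\,g^{2\ell+2}$ for every state.

\subsection{Neumann ($\Sl(2)$) sector}

Here eqn.~(\ref{tsl2}) gives
\begin{equation}
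\cR_{\Sl(2)}(b)=\frac{\gamma_1\,\tau(b)}{b^{2J-1}\,Q_+Q_-}\ .
\label{Rsl2}
\end{equation}
To extend $\tau$ to complex $b$, let $\Pi$ be the odd polynomial satisfying
\[
\Pi(y+\half)-\Pi(y-\half)=\frac{Q(y)-1}{y^2-1/4}\ .
\]
The sum in eqn.~(\ref{tau}) then telescopes, and we find
\begin{equation}
\tau(b)=2\Pi(b)-\frac2b\ ,\qquad
\tau(y+\half)-\tau(y-\half)=\frac{2Q(y)}{y^2-1/4}\ .
\label{taudiff}
\end{equation}
Again $\cR$ is even and decays at least as fast as $b^{-2}$. At a zero $y$ of $Q$, eqn.~(\ref{taudiff}) gives $\tau(y+\half)=\tau(y-\half)$. For a simple zero the residues at $b=y\pm\half$ therefore add to
\begin{equation}
-\frac{\pi\gamma_1\tau(y+\half)\tan\pi y}{Q'(y)}
\left[\frac1{(y+\half)^{2J-1}Q(y+1)}+\frac1{(y-\half)^{2J-1}Q(y-1)}\right],
\end{equation}
which vanishes by eqn.~(\ref{B2}). If $Q(0)=0$, then $\tau(\half)=-4Q(0)=0$. The poles at $b=\pm\half$ are then at most simple, and the cotangent removes them. Eqns.~(\ref{main1}) and (\ref{zetas}) follow with $\ell=J$, and again $c_\ell=-2\gamma_1$.

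For a single magnon the two sectors are related by supersymmetry, and $L=J$. Eqns.~(\ref{Rsu2}) and (\ref{Rsl2}) indeed both reduce to
\begin{equation}
\cR(b)=\frac{4b^2-1-4u_1^2}{b^{2J}\,\bigl[(b+\half)^2+u_1^2\bigr]\bigl[(b-\half)^2+u_1^2\bigr]}\ .
\label{Rone}
\end{equation}
The root $u_1=0$ solves eqn.~(\ref{BAE}) at all couplings, because $R_0(p)R_0(-p)=1$. For this state we obtain the full dimension through $J+1$ loops:
\begin{equation}
\gamma=\sqrt{1+16g^2}-1+16g^{2J+2}\left[\sum_{k=1}^J4^{J-k}\zeta(2k)-2^{2J-1}\right]+O(g^{2J+4})\ .
\label{ppi}
\end{equation}

\subsection{A test on the Wilson line}

The same formulas apply to insertions on the half-BPS Wilson line, with one change. There all $a$ contribute, and the one-loop cusp anomalous dimension fixes $\eta_a=(-1)^a$ \cite{CMS}. The kernel $\pi\cot\pi b$ is then replaced by $2\pi/\sin2\pi b$, which has the same period.

Consider the insertion $[Z,W]$, which lies in the multiplet of the scalar $\Phi_\parallel$ that couples to the line. It has $L=2$ and one magnon with $u_1=\half$ at one loop. Without $\sigma_B$ its Bethe equation is $e^{2ip}r=-1$. Using $2u=(1+\gamma)\cot(p/2)$, this becomes $1+\gamma=-\tan(p/2)\tan(3p/2)$. Together with eqn.~(\ref{energy}) it gives $\cos p=2g^2-12g^4+\cdots$. The factor $\sigma_B^{-2}=1+32i\zeta(2)g^4+\cdots$ adds $8\zeta(2)g^4$ to $\cos p$, so that
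\begin{equation}
\gamma^{\rm as}=4g^2-16g^4+\bigl(112-32\zeta(2)\bigr)g^6+\cdots\ .
\end{equation}
From eqn.~(\ref{Rone}) we have $\cR=-8b^{-4}+16b^{-2}+32+\cdots$. The kernel is $b^{-1}+4\zeta(2)b+28\zeta(4)b^3+\cdots$. Hence $\delta\gamma=(16+32\zeta(2)-112\zeta(4))g^6$, and
\begin{equation}
\gamma=4g^2-(4g^2)^2+\left(2-\frac74\zeta(4)\right)(4g^2)^3+\cdots\ .
\end{equation}
This agrees with the quantum spectral curve result \cite{GGJ,AW}, as recorded in eqn.~(1.13) of \cite{BGT}. The comparison tests both the sign and the normalization of our excited-state formula.

\section{Twist-one operators at two loops}
\label{secT}

We now take $J=1$ and $N=S$ in the $\Sl(2)$ sector. The conformal primary $\bar q_1D^Sq_2$ is a superdescendant of an $R$-symmetry singlet with spin $S-1$ and dimension $\Delta_0=S+\gamma$. For $S=1$ this singlet is $\bar qq$, the lightest unprotected operator on the defect.

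Let $M=2S$. In this section $K$ runs over even integers and $m$ over positive odd integers. We define
\begin{equation}
h_K=\sum_{m<K}\frac1m\ ,\qquad H_n=\sum_{m<M}\frac1{m^n}\ ,\qquad
X_n=\frac{h_M^n}M+2\sum_{0<K<M}\frac{h_K^n}K\ ,
\end{equation}
so that $H_1=h_M$.

\subsection{Asymptotic contribution}

We convert the Bethe equations into a Baxter equation, as is done for closed chains in \cite{Bel}. Multiply eqn.~(\ref{BAE}) by $\cS(p_k,-p_k)$, and use
\[
R_0^2\,\cS(p,-p)=\frac{u-i/2}{u+i/2}\,\sigma_B^{-2}\ ,\qquad
\prod_j\left(1-\frac1{x^\pm x_j^\mp}\right)^2=1\mp\frac{ig^2\gamma_1}{u\pm i/2}+O(g^4)\ ,
\]
where the product runs over all $2S$ roots $\pm u_j$. Put $u=iy$ and $y_\pm=y\pm\half$. To this order, the zeros of $Q$ satisfy
\begin{equation}
\sum_\pm\left(y_\pm\pm g^2\gamma_1+\frac{\kappa g^2}{y_\pm}\right)Q(y\pm1)=0\ ,\qquad\kappa=2\ .
\label{Bax0}
\end{equation}
We keep $\kappa$ explicit for later use. The ansatz $R_0=1$ of \cite{MS} would give $\kappa=0$.

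Introduce the operators
\begin{align}
{\cal L}Q&=y\,\bigl[y_+Q(y+1)+y_-Q(y-1)-2yQ(y)\bigr]\ ,\nonumber\\
{\cal V}_1Q&=y\,\bigl[Q(y+1)-Q(y-1)\bigr]\ ,\qquad
{\cal V}_2Q=y\sum_\pm\frac{Q(y\pm1)-Q(y)}{y_\pm}\ .
\end{align}
They send even polynomials to even polynomials divisible by $y^2$, without raising the degree. Eqn.~(\ref{Bax0}) therefore says that $Q$ is an eigenfunction of ${\cal L}+g^2(\gamma_1{\cal V}_1+\kappa{\cal V}_2)$.

The one-loop problem is solved by Mittag-Leffler polynomials, which we normalize by
\begin{equation}
\cosh2y\xi=1+2\sum_{K>0}Q_K(y)\,s^K\ ,\qquad s=\tanh\frac\xi2\ .
\label{gen}
\end{equation}
Note that $\sinh\xi=2s/(1-s^2)$ and $\cosh\xi=(1+s^2)/(1-s^2)$, so $Q_K(\half)=1$. On $G=\cosh2y\xi$ the addition formulas give
\begin{equation}
{\cal L}G=(s\partial_s)^2G\ ,\quad
{\cal V}_1G=2\cosh\xi\ s\partial_sG\ ,\quad
{\cal V}_2G=4\sinh\xi\int_0^\xi\!d\xi'\,\sinh\xi'\,\partial_{\xi'}G\ .
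\end{equation}
Taking the coefficient of $s^M$, we obtain ${\cal L}Q_M=M^2Q_M$ and
\begin{equation}
{\cal V}_1Q_M=2MQ_M+4\sum_{0<K<M}KQ_K\ ,\qquad
{\cal V}_2Q_M=16\sum_{0<K<M}K(h_M-h_K)Q_K\ .
\label{Vs}
\end{equation}
There is thus exactly one solution for each spin, matching the number of primaries. It always has a root at $u=0$.

Repeated integration of $d\xi/ds=2/(1-s^2)$ gives
\[
\xi=2\sum_m\frac{s^m}m\ ,\qquad\xi^2=8\sum_{K>0}\frac{h_K}Ks^K\ ,\qquad
\xi^3=48\sum_m\frac{s^m}m\sum_{0<K<m}\frac{h_K}K\ .
\]
By eqn.~(\ref{gen}), the first three derivatives of $Q_M$ at $y=\half$ are then $4H_1$, $16X_1$ and $192(H_1X_1-X_2)$. At one loop we therefore have
\begin{equation}
\Lambda_1=4H_1\ ,\qquad\Lambda_2=16(X_1-H_1^2)\ ,\qquad\Lambda_3=128H_1^3-192X_2\ ,
\label{Lambdas}
\end{equation}
and $\gamma_1=8H_1$.

First-order perturbation theory with eqn.~(\ref{Vs}) gives
\[
Q\propto Q_M+g^2\sum_{0<K<M}\frac{32KH_1+16\kappa K(h_M-h_K)}{M^2-K^2}\,Q_K\ .
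\]
An admixture $\epsilon Q_K$ changes $\Lambda_1$ by $-4\epsilon(h_M-h_K)$. Eqn.~(\ref{energyQ}) now yields
\begin{equation}
\gamma_2^{\rm as}=-256H_1A_1-128\kappa A_2-\Lambda_3\ ,\qquad
A_n=\sum_{0<K<M}\frac{K(h_M-h_K)^n}{M^2-K^2}\ .
\label{g2A}
\end{equation}

To evaluate these sums, write $2A_n=U_n^--U_n^+$, with
\[
U_n^\mp=\sum_{0\leq K<M}\frac{(h_M-h_K)^n}{M\mp K}\ .
\]
The shift $(M,K)\to(M+2,K\pm2)$ leaves the denominator $M\mp K$ fixed. It changes $h_M-h_K$ by $\mp(M\mp K)/[(M+1)(K\pm1)]$. The denominator therefore cancels in the increment $\nabla U=U(M+2)-U(M)$. The remaining sums telescope, because $(h_K+h_{K+2})/(K+1)=h_{K+2}^2-h_K^2$. Including the endpoint terms, and writing $h=h_M$, $h'=h_{M+2}$ and $\mu=M+1$, we find
\begin{align}
\nabla U_1^-&=\frac{h'}{M+2}-\frac h\mu\ ,&
\nabla U_1^+&=\frac{h'}\mu-\frac hM-\frac1{2\mu^2}\ ,\nonumber\\
\nabla U_2^-&=\frac{h'^2}{M+2}-\frac{hh'}\mu\ ,&
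\nabla U_2^+&=\frac{hh'}\mu-\frac{h^2}M+\frac1{2\mu^3}\ .
\end{align}
We also have $\nabla X_n=h'^n/(M+2)+h^n/M$, $\nabla H_1^2=(h+h')/\mu$ and $\nabla H_1^3=3hh'/\mu+\mu^{-3}$. Since $A_n=0$ at $M=2$, induction gives
\begin{equation}
A_1=\frac12(X_1-H_1^2)+\frac14H_2\ ,\qquad
A_2=\frac12X_2-\frac13H_1^3+\frac1{12}H_3\ .
\label{As}
\end{equation}
With $\kappa=2$, the asymptotic two-loop coefficient is
\begin{equation}
\gamma_2^{\rm as}=-128H_1X_1+64X_2+\frac{256}3H_1^3-64H_1H_2-\frac{64}3H_3\ .
\label{g2as}
\end{equation}

\subsection{Wrapping contribution}

Near the origin, $Q_+Q_-=1+\Lambda_2b^2+\cdots$ and $\tau=-2/b+\tau_1b+\cdots$. For $J=1$, eqn.~(\ref{main1}) becomes
\begin{equation}
\gamma_2^{\rm wr}=\gamma_1\left(2\zeta(2)+\Lambda_2+\half\tau_1\right).
\end{equation}
The sum (\ref{tau}) is linear in $Q$, so we may evaluate it on the generating function $G$. The result is
\begin{equation}
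\tau_G(b)=4\sinh\xi\int_0^\xi dt\,\sinh(2bt)\coth t-\frac2b\cosh\xi\cosh2b\xi\ .
\end{equation}
Indeed, this expression satisfies the difference equation in (\ref{taudiff}), and at $b=1$ it has the required value $2G'(\half)-2G(\half)$. Its term linear in $b$ has coefficient
\[
8\sinh\xi\int_0^\xi dt\,t\coth t-4\xi^2\cosh\xi\ ,
\qquad{\rm where}\qquad
\int_0^\xi dt\,t\coth t=2\sum_m\frac{h_{m-1}+h_{m+1}}m\,s^m\ .
\]
Half the coefficient of $s^M$ is $\tau_1=16H_1^2-16X_1=-\Lambda_2$. Hence
\begin{equation}
\gamma_2^{\rm wr}=16\zeta(2)H_1+64H_1(X_1-H_1^2)\ .
\label{g2wr}
\end{equation}

Adding eqns.~(\ref{g2as}) and (\ref{g2wr}), we obtain
\begin{equation}
\gamma_2=16\zeta(2)H_1-64H_3-64(H_1X_1-X_2)+\frac{64}3\bigl(H_1^3-3H_1H_2+2H_3\bigr)\ .
\label{g2}
\end{equation}
Consider the sum of $1/(mkm')$ over $m<k<m'<M$, with $m$ and $m'$ odd. The terms with even $k$ add to $\half(H_1X_1-X_2)$. Those with odd $k$ add to $\frac16(H_1^3-3H_1H_2+2H_3)$. Eqn.~(\ref{g2}) is therefore the result (\ref{main2}) stated in the introduction. The first few cases appear in table~\ref{tab}, and the entry for $S=1$ agrees with eqn.~(\ref{ppi}).

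\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|c|}
\hline
S&\gamma_1&\gamma_2^{\rm as}&\gamma_2^{\rm wr}\\
\hline
1&8&-32&16\zeta(2)-32\\
2&\frac{32}3&-\frac{448}9&\frac{64}3\zeta(2)-\frac{1024}{27}\\
3&\frac{184}{15}&-\frac{39776}{675}&\frac{368}{15}\zeta(2)-\frac{142048}{3375}\\
\hline
\end{array}
\]
\caption{One- and two-loop coefficients for the lowest twist-one operators}
\label{tab}
\end{table}

\subsection{Large and negative spin}
\label{secC}

At large spin the anomalous dimension measures the energy of the color flux between two fast particles \cite{AM}. A quark and an antiquark are joined by one fundamental flux tube, while two adjoint fields are joined by two. We should therefore recover half of the twist-two behavior $(8g^2-16\zeta(2)g^4)\log S$. The inner double sum in eqn.~(\ref{main2}) converges to
\[
\sum_m\frac1m\int_0^1\frac{t^m\,dt}{1+t}=\int_0^1\frac{{\rm artanh}\,t}{1+t}\,dt=\frac{\zeta(2)}4\ .
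\]
Thus $\gamma\simeq(8g^2-16\zeta(2)g^4)H_1$ with $H_1\simeq\half\log S$, as required.

A sharper test comes from continuing in the spin. For closed chains, poles at negative spin expose the failure of the asymptotic ansatz \cite{KLRSV}. We use the analog of Velizhanin's generalized double-logarithmic equation \cite{Vel}, which can be understood as regularity at the point where a Regge trajectory meets its shadow \cite{CH}.

The quadratic Casimir of the defect superalgebra $\mathfrak{osp}(4|4)$ depends on $\Delta_0$ through $\Delta_0(\Delta_0+1)$. The shadow map is therefore $\Delta_0\to-1-\Delta_0$, and the free trajectory $\Delta_0=S$ meets its image at $S=-\half$. Near this point the two branches should be the roots of a quadratic equation with regular coefficients. With $\varepsilon=2S+1$, this means that
\begin{equation}
(\Delta_0+\half)^2=\frac{\varepsilon^2}4+g^2\,\varepsilon\gamma_1+g^4\,(\varepsilon\gamma_2+\gamma_1^2)+\cdots
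\end{equation}
should have no poles at $\varepsilon=0$. We have not used this condition so far.

The sums $H_n$ and $X_n$ have standard continuations from even $M$ that are analytic for ${\rm Re}\,M>0$. Their recursions in $M\to M+2$ then give, near $M=-1$,
\[
H_1=-\frac1\varepsilon+\log2+O(\varepsilon)\ ,\qquad
H_n=-\frac1{\varepsilon^n}+O(1)\ ,\qquad
X_n=\frac{H_1^n}{1-\varepsilon}+O(1)\ .
\]
The one-loop term $\varepsilon\gamma_1$ is regular. At two loops, eqn.~(\ref{g2}) gives
\begin{equation}
\gamma_2=-\frac{64}{\varepsilon^3}+\frac{128\log2}{\varepsilon^2}+O(1/\varepsilon)\ ,\qquad
\gamma_1^2=\frac{64}{\varepsilon^2}-\frac{128\log2}\varepsilon+O(1)\ ,
\end{equation}
and both poles cancel in $\varepsilon\gamma_2+\gamma_1^2$.

To see what this cancellation tests, leave $\kappa$ free and multiply the wrapping term by a constant $w$. Eqns.~(\ref{g2A}), (\ref{As}) and (\ref{g2wr}) give
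\begin{equation}
\varepsilon\gamma_2+\gamma_1^2=64(w-1)\left[\frac1{\varepsilon^2}+\frac{1-3\log2}\varepsilon\right]
-32(\kappa-2)\left[\frac1{\varepsilon^2}+\frac{2-4\log2}\varepsilon\right]+O(1)\ .
\end{equation}
The two brackets are linearly independent, so regularity holds only for $\kappa=2$ and $w=1$. It excludes the ansatz of \cite{MS}, which has $(\kappa,w)=(0,0)$. It also excludes the crossing-symmetric ansatz without wrapping, which has $(\kappa,w)=(2,0)$. The boundary factor $r$ and the strength of the wrapping term are thus both confirmed by a condition that makes no reference to integrability.

\section{Summary and discussion}

Although nothing can wind around an open chain, its two ends interact by exchanging a single virtual particle. For the $D3$-$D5$ system we have determined which particles are exchanged and with what strength. The Bethe equations then reduce the sum over these particles to the residue (\ref{main1}). The correction begins at $L+1$ loops in the $\su(2)$ sector and at $J+1$ loops in the $\Sl(2)$ sector. This gives the end-to-end interactions anticipated in \cite{MS} at their leading order. It also shows that they do not contribute at any fixed loop order when the chain is long.

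For twist-one operators the effect appears at two loops, and eqn.~(\ref{main2}) is the complete dimension to that order. In particular,
\begin{equation}
\Delta_{\bar qq}=1+\frac\lambda{2\pi^2}-\left(1-\frac{\pi^2}{24}\right)\left(\frac\lambda{2\pi^2}\right)^2+O(\lambda^3)\ .
\end{equation}
The term $\pi^2/24$ and half of the rational two-loop term come from wrapping. A direct two-loop calculation on the defect would test a L\"uscher correction at a much lower order than the four loops needed for the Konishi operator.

Our results are limited to the leading wrapping order. The three-loop twist-one dimension depends on $F''(0)$ and on the shift of the Bethe roots, and the condition of section~\ref{secC} should constrain it. A solution at finite coupling would require a quantum spectral curve for this defect. The close relation to the Wilson line suggests the construction of \cite{GGJ,HJS} as a starting point.

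\end{document}
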